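\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{assm}{Assumption}
\newtheorem{lema}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{thme}{Theorem}
\newtheorem{prope}{Proposition}
\newenvironment{pf}{\par{\it Proof.}}{\hfill$\square$\par}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\begin{document}

\title{The Price of an Unknown Input Delay in Boundary Control of Coupled Hyperbolic PDE-ODE Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines what is lost by not knowing the input delay $D$ of a $2\times2$ coupled hyperbolic PDE-ODE system. We construct one controller that measures a single boundary value, identifies $D$, and brings the plant and the actuator to rest. It needs no bound on $D$ and no smallness of the boundary reflections. Let $T$ be the round-trip time of the PDE, and let both in-domain couplings be nonzero. The settling time can be made arbitrarily close to $2D+2T$ when the delay line is initially empty, and to $3D+2T$ when its content is arbitrary and unmeasured. No stabilizing controller is faster, except at countably many delays. Both times exceed the optimum for a known delay by exactly $D$. For exponentially unstable plants, the overshoot is of the order of the open-loop growth over a time $2D$, and this order is also optimal. When the plant and actuator states are measured, as in the design of Wang and Diagne, the optimal time is $D+T$, the same as for a known delay.
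\end{abstract}

\section{Introduction}
\subsection{Boundary control of coupled hyperbolic PDEs}
A cable that carries a payload is a typical example of two counter-propagating transport equations coupled to an ODE. Backstepping provides controllers and observers for systems of this kind \cite{VKC,HDVK,DBHK}. Without the ODE and without delay, the minimal time of state-feedback stabilization is known \cite{AD,HO}, and a finite-time observer gives output feedback in twice the control time \cite{HDVK}. Cancelling a strong boundary reflection is not robust to an unmodelled input delay \cite{AAMD}, so the delay must be known or identified.

\subsection{Control of finite- and infinite-dimensional plants with unknown delays}
Linear time-invariant controllers have a bounded delay margin for exponentially unstable ODE plants \cite{MM}, while periodic controllers can tolerate any prescribed range of delays \cite{MD}. Lyapunov-based delay-adaptive designs are global when the distributed actuator state is measured \cite{BK,WQK}, and the version in \cite{BK} without this measurement is local. Recent finite-time results for ODEs assume either a measured actuator state \cite{ZWL} or a nilpotent system matrix \cite{ZFW}, together with a bound on the delay.

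The closest work is that of Wang and Diagne \cite{WD}, who treat the plant considered here with the regulation-triggered identifier of \cite{KK}. Their Theorem 2 gives an estimate $\Omega(t)\le M\Omega(0)e^{-\lambda t}$ for the squared norm of the state. It requires measurement of the whole plant and actuator states, an initially empty delay line, known bounds on $D$, a small-gain condition on the reflections, and a suitable initial estimate. The rate obtained is at most $1/D$, and $M$ depends on the identification time. Output feedback is left open there. We are not aware of earlier work that determines the best settling time or the best $M$ under an unknown delay.

\subsection{Contributions}
Table \ref{tab} summarizes the results. In it, $S$ is the open-loop semigroup.
\begin{itemize}
\item Theorem \ref{th:up} obtains the estimate of \cite{WD} for every rate $\lambda$, from one boundary measurement and without any of the five requirements above. Its only additional hypothesis is observability of the ODE, which is necessary for finite-time output feedback.
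\item Theorem \ref{th:low} shows that the settling time and the order of $M$ in Theorem \ref{th:up} are optimal among all causal controllers. With an empty delay line, an unknown delay costs as much as a known delay twice as long.
\item Theorem \ref{th:state} gives the corresponding optimum for state feedback, including the setting of \cite{WD}.
\end{itemize}

\begin{table}[h]
\centering
\caption{Infimal settling times ($d_2d_3\ne0$) and optimal order of the overshoot (exponentially unstable plants)}\label{tab}
\begin{tabular}{|c|c|c|c|c|}\hline
Measured & Initial delay line & Time, known $D$ & Time, unknown $D$ & Overshoot of $\Omega$, unknown $D$\\\hline
$X,z,w,v$ & empty & $D+T$ & $D+T$ & $\|S(D)\|^2$\\
$X,z,w$ & empty & $D+T$ & $2D+T$ & $\|S(2D)\|^2$\\
$z(1,t)$ & empty & $D+2T$ & $2D+2T$ & $\|S(2D)\|^2$\\
$z(1,t)$ & arbitrary & $2D+2T$ & $3D+2T$ & $\|S(2D)\|^2$\\\hline
\end{tabular}
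\end{table}

Several of our tools are classical: the hyperbolic controller form \cite{Ru,WR}, sideways solution of the PDE \cite{Li}, parity relations \cite{CW}, and delay identification through supports of convolutions \cite{Be}. That noise-free adaptation can approach nominal performance was observed in \cite{FG}. Comparing indistinguishable plants is a standard route to lower bounds; see, e.g., \cite{Ho}.

Two further ingredients are needed here. The unknown content of the delay line can imitate the response to any probe, so the controller cannot know whether its current estimate is correct. We arrange instead that the controller never imitates its own probe, which makes the last detection the true one. This construction and the lower bound on the time both rest on a property of the in-domain coupling: certain responses cannot vanish on an interval.

\subsection{Organization}
Section \ref{s:prob} states the problem, and Section \ref{s:nom} treats a known delay. Section \ref{s:ad} defines the adaptive controller. Section \ref{s:main} proves the upper and lower bounds, and Section \ref{s:ex} evaluates them for a cable model. The Appendix contains the proofs of four lemmas about the open-loop plant.

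\subsection{Notation}
A hat on a signal or distribution denotes its Laplace transform, $*$ between two of them denotes convolution in time, and $\partial=d/dt$. The Dirac mass at $t$ is $\boldsymbol\delta_t$. We write $f\lesssim g$ if $f\le cg$, where $c$ depends only on the plant, the design parameters and the rates $\lambda,\omega_0$ introduced below. In particular, $c$ never depends on the delay, the initial data or time.

\section{Problem Formulation}\label{s:prob}
The plant of \cite{WD}, with a boundary output added, is
\begin{align}
\dot X(t)&=AX(t)+Bw(0,t),\label{p1}\\
z_t&=-q_1z_x+d_1z+d_2w,\qquad w_t=q_2w_x+d_3z+d_4w,\qquad x\in(0,1),\label{p2}\\
z(0,t)&=CX(t)-pw(0,t),\qquad w(1,t)=c_0u(t)+qz(1,t),\qquad y(t)=z(1,t).\label{p3}
\end{align}
Here $X(t)\in\R^m$, $m\ge1$, $q_1,q_2>0$, $p\ne0$ and $c_0\ne0$. All coefficients are known. Put $\tau_i=1/q_i$ and $T=\tau_1+\tau_2$.

The state $Z=(X,z,w)$ lies in $\HH=\R^m\times L^2(0,1)^2$. For $u\in L^2_{\rm loc}$ there is a unique weak solution (see \cite[Appendix A]{BC}). Let $S(t)$ be the semigroup for $u=0$, and let $\omega$ be its growth bound.

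The applied input is
\[
u(t)=u^0(t)+U(t-D).
\]
The delay $D>0$ is unknown, and the control $U$ is zero for negative times. The function $u^0\in L^2(0,D)$, extended by zero, is the unknown initial content of the delay line. The actuator state is $v(x,t)=u(t+D-Dx)$. For $\nu\in[0,1]$, the data $(Z(0),u^0)$ are \emph{of class $\nu$} if $u^0=0$ after time $\nu D$. Thus $\nu=0$ is the empty line of \cite{WD}, and $\nu=1$ is no restriction. Define
\[
\Omega(t)=\|Z(t)\|^2+D\|v(\cdot,t)\|^2=\|Z(t)\|^2+\int_t^{t+D}u(s)^2ds .
\]
In \cite{WD} the weight of $\|v\|^2$ is $1$. This changes $M$ by a factor of at most $\max\{D,1/D\}$.

\begin{assm}\label{a1} The pair $(A,B)$ is controllable.\end{assm}
\begin{assm}\label{a2} The pair $(A,C)$ is observable.\end{assm}

An \emph{output-feedback controller} is a causal map $\mathcal K:y\mapsto U$ on $L^2_{\rm loc}[0,\infty)$ with $\mathcal K(0)=0$. It may be nonlinear, time-varying and of infinite memory. The closed loop has a unique solution, constructed in steps of length $D$. The condition $\mathcal K(0)=0$ is forced by any estimate of the form
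\begin{equation}\label{est}
\Omega(t)\le M\,\Omega(0)e^{-\lambda t},\qquad t\ge0 .
\end{equation}
For a given controller, let $M_\nu(D,\lambda)\in[1,\infty]$ be the least $M$ for which \eqref{est} holds for all data of class $\nu$. Let $\Theta_\nu(D)\in[0,\infty]$ be the least time after which $\Omega$ vanishes for all such data. Our goal is one controller that minimizes both quantities for all $D$, $\nu$ and $\lambda\ge0$.

Both assumptions are necessary for $\Theta_\nu(D)<\infty$. An uncontrollable component of $X$ never vanishes, and an unobservable $X(0)$ with all other data zero produces $y\equiv0$.

\section{Nominal Delay-Compensated Control Design}\label{s:nom}
Fix $\delta>0$ and put $L=T+\delta$. Choose smooth functions $\varphi$ and $\vartheta$ such that $\varphi>0$ on $(0,\delta)$, $\varphi=0$ elsewhere, $\vartheta=0$ on $(-\infty,0]$, and $\vartheta=1$ on $[\delta,\infty)$.

\subsection{First Step: Controller Form}
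Define $\chi(s)=\det(sI-A)$, $b(s)=\operatorname{adj}(sI-A)B$, $\psi(s)=Cb(s)-p\chi(s)$, and
\[
\Lambda(s)=\begin{pmatrix}\tau_1(d_1-s)&\tau_1d_2\\-\tau_2d_3&\tau_2(s-d_4)\end{pmatrix},\qquad
\begin{pmatrix}\hat N(s)\\ c_0\hat\Delta(s)\end{pmatrix}
=e^{-\tau_2s}\begin{pmatrix}1&0\\-q&1\end{pmatrix}e^{\Lambda(s)}\begin{pmatrix}\psi(s)\\\chi(s)\end{pmatrix}.
\]
For a scalar function $\xi$, write $\xi[t]$ for the restriction of $\xi(t+\cdot)$ to $(-T,0)$.

\begin{lema}[Controller form]\label{l:flat}
Let Assumption \ref{a1} hold. Then $\Delta$ and $N$ are nonzero distributions supported in $[0,T]$, and $\min\supp\Delta=0$. There is an isomorphism $\Gamma:H^m(-T,0)\to\HH$ such that the solutions of \eqref{p1}--\eqref{p3} correspond bijectively to the functions $\xi\in H^m_{\rm loc}[-T,\infty)$ through
\[
Z(t)=\Gamma\xi[t],\qquad u=\Delta*\xi,\qquad y=N*\xi,\qquad w(0,t)=\chi(\partial)\xi(t-\tau_2).
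\]
On time intervals of fixed length, the maps $(\xi[0],u)\mapsto\xi$ and $\xi\mapsto(u,y)$ are bounded in the $H^m$ and $L^2$ norms.
\end{lema}

The proof is in Appendix A. Let $\xi^0,Z^0,y^0$ denote the response to the data when $U=0$. Let $\eta$ solve $\Delta*\eta=U$ with $\eta=0$ for $t\le0$. By linearity,
\begin{equation}\label{sup}
\xi(t)=\xi^0(t)+\eta(t-D).
\end{equation}
We therefore design $\eta$ and apply $U=\Delta*\eta$.

\subsection{Second Step: Finite-Window Observer}
\begin{lema}[Observer]\label{l:obs}
Under Assumptions \ref{a1} and \ref{a2}, there is a bounded linear map $\OO:L^2(0,L)\to\HH$ such that every solution satisfies
\[
\|Z(t)-\OO(y|_{(t-L,t)})\|\lesssim\|u\|_{L^2(t-L,t)},\qquad t\ge L .
\]
\end{lema}
\begin{pf}
By linearity and time invariance, it suffices to recover $Z(L)$ when $u=0$ on $(0,L)$. With the measures $G_x$ of Appendix A, we have $(z,w)^\top(x,\cdot)=G_{x-1}*(y,qy)^\top$. The value at $(x,t)$ uses $y$ only on $[t-\tau_2(1-x),\,t+\tau_1(1-x)]$.

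Hence $y|_{(0,L)}$ determines $(z,w)(\cdot,\tau_2)$, and also $(z,w)(0,\cdot)$ on $(\tau_2,\tau_2+\delta)$, boundedly in $L^2$. On that interval we then know the input $w(0,\cdot)$ and the output $CX=z(0,\cdot)+pw(0,\cdot)$ of the ODE. Assumption \ref{a2} gives $X(\tau_2)$. Set $\OO y=S(L-\tau_2)Z(\tau_2)$.
\end{pf}

\subsection{Third Step: Cancellation}
By \eqref{sup} and Lemma \ref{l:flat},
\begin{equation}\label{cancel}
\eta(t)=-\xi^0(t+D)\ \text{ for } t\ge t_f+\delta
\quad\Longrightarrow\quad \Omega(t)=0\ \text{ for } t\ge t_f+D+T+\delta .
\end{equation}
This gives the benchmark with which the adaptive results will be compared.

\begin{thme}\label{th:nom}
Under Assumptions \ref{a1} and \ref{a2}, if $D$ and $\nu$ are known, an output-feedback controller achieves $\Theta_\nu(D)\le(1+\nu)D+2T+2\delta$. If $Z(0)$ is measured and $\nu=0$, the time $D+T+\delta$ is achieved.
\end{thme}
\begin{pf}
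Keep $U=0$ until $t_f=\nu D+L$. Then $Z^0(t_f)=\OO(y|_{(\nu D,t_f)})$, which determines $\xi^0$ from $t_f$ on. Take $\eta(t)=-\vartheta(t-t_f)\xi^0(t+D)$ and use \eqref{cancel}. In the second case take $t_f=0$.
\end{pf}

\section{Delay-Adaptive Controller}\label{s:ad}
At each time the controller holds a \emph{plan} $\eta$, initially zero, and applies $U=\Delta*\eta$. Plans are revised only at the times $t_i=T+(5+i)\delta$, $i\ge0$, and a revision never changes the past.

\subsection{Triggering Mechanism}
Let $t_w$ be the first $t_i$ at which $\|y\|_{L^2(0,t_i)}>0$, with $t_w=\infty$ if there is none. At time $t_w$ the controller sets $\mu=\|y\|_{L^2(0,t_w)}$ and adopts the probing plan
\begin{equation}\label{probe}
\eta(t)=\mu\varphi(t-t_w).
\end{equation}

\subsection{Identifier for the unknown delay}
Put $\tau_0=\min\supp N\in[0,T]$. Define the measured residual $r$, the planned residual $\rho$, and the probe response $R$ by
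\[
r(t)=(\varphi*\Delta*y)(t)\quad(t\ge L),\qquad
\rho(t)=(\varphi*N*\Delta*\eta)(t+\tau_0),\qquad
R(t)=(\varphi*\varphi*N*\Delta)(t+\tau_0).
\]
All three are smooth, and $\rho$ depends causally on $\eta$. Since $\Delta*y=N*u$ for $t>T$, the residual generated by the applied control satisfies
\begin{equation}\label{par}
r(t)=\rho(t-D-\tau_0),\qquad t\ge D+L .
\end{equation}
Before time $D+L$, the residual $r$ is also affected by $u^0$.

By the theorem of supports \cite[Theorem 4.3.3]{Hor}, convex hulls of compact supports add under convolution. Hence the convex hull of $\supp R$ is $[0,T_R]$, where
\[
T_R=2\delta+\max\supp\Delta+\max\supp N-\tau_0\le2T+2\delta .
\]
Call $\delta$ \emph{admissible} if $\delta>2T$, or if $d_2d_3\ne0$ and $\delta<T/2$.

\begin{lema}[No gaps]\label{l:gap}
If $d_2d_3\ne0$, then $\tau_0=0$. If $\delta$ is admissible, then $R$ does not vanish identically on any interval of length $3\delta$ that meets $(0,T_R)$.
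\end{lema}

The proof is in Appendix B. We say that a function $f$ \emph{shows the signature at $s$} if
\begin{equation}\label{sig}
\int_{-4\delta}^{\delta}|f(s+t)-\mu R(t)|^2dt=0 .
\end{equation}
In that case $f=0$ on $[s-4\delta,s]$, and $f$ does not vanish identically on any right neighbourhood of $s$. Two such points are therefore at least $4\delta$ apart.

A \emph{detection} occurs at $t_i>t_w$ if there is $\ell>0$ such that $r$ shows the signature at $t_w+\tau_0+\ell$ and
\[
t_{i-1}<t_w+\tau_0+\ell+\delta\le t_i .
\]
This $\ell$ is unique, and $t_i>t_w+\delta$. The estimate $\hat D(t)$ is the value of $\ell$ at the latest detection.

\subsection{Control law}
At a detection, the controller computes
\begin{equation}\label{Zhat}
Z_\ell=\OO\big(y|_{(t_w+\ell-L,\;t_w+\ell)}\big).
\end{equation}
Let $\zeta$ be the unforced trajectory with $\Gamma\zeta[t]=S(t-t_w)Z_\ell$ for $t\ge t_w$. The current plan $\eta^-$ is replaced by
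\begin{equation}\label{law}
\eta^+(t)=\big(1-\vartheta(t-t_i)\big)\eta^-(t)-\vartheta(t-t_i)\zeta(t)+\sigma\varphi(t-t_i).
\end{equation}
To choose $\sigma$, fix an integer $n>T_R/\delta+2$. Take the smallest $\sigma\in\{\mu/n,2\mu/n,\dots,\mu\}$ for which the new planned residual $\rho^+$ shows the signature at $t_w$ only.

\begin{prope}[The controller is well defined]\label{pr}
Let $\delta$ be admissible. The plan \eqref{probe} shows the signature at $t_w$ only, and a suitable $\sigma$ exists at every detection. Thus \eqref{probe}--\eqref{law} define an output-feedback controller with dwell time at least $\delta$.
\end{prope}
\begin{pf}
For \eqref{probe} we have $\rho=\mu R(\cdot-t_w)$, so a signature can occur only at some $s\in[t_w,t_w+T_R)$. If $s>t_w$, then $\rho=0$ on $[s-3\delta,s]$, which contradicts Lemma \ref{l:gap}.

Now consider a detection at $t_i$, and assume inductively that $\rho^-$ shows the signature at $t_w$ only. Write $\rho^+=\rho_0+\sigma R(\cdot-t_i)$, where $\rho_0$ does not depend on $\sigma$. On $(-\infty,t_i]$ we have $\rho^+=\rho^-$, so the signature at $t_w$ is retained.

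Since $\eta^+=-\zeta$ after $t_i+\delta$, the input $\Delta*\eta^+$ vanishes after $t_i+\delta+\max\supp\Delta$. Hence $\rho^+=0$ on $[t_i+T_R,\infty)$. A signature at $s\ne t_w$ therefore requires $t_i-\delta<s<t_i+T_R$. We count the values of $\sigma$ that allow one.
\begin{enumerate}
\item Suppose $t_i-\delta<s\le t_i$. Then $s$ is the largest $t\le t_i$ such that $\rho^-=0$ on $[t_i-\delta,t]$, so $s$ does not depend on $\sigma$. Condition \eqref{sig} prescribes $\rho^+$ on $(t_i,s+\delta)$, where $R(\cdot-t_i)\not\equiv0$. At most one $\sigma$ is possible.
\item Suppose $t_i<s<t_i+\delta$. Then $\rho^+$ vanishes on a right neighbourhood of $t_i$. Since $0=\min\supp R$, this holds for at most one $\sigma$.
\item Suppose $t_i+\delta\le s<t_i+T_R$, and let $t_j$ be the last grid point not exceeding $s$. Then $\rho^+=0$ on $[t_j-3\delta,t_j]$. By Lemma \ref{l:gap}, this holds for at most one $\sigma$ for each $j$. There are fewer than $T_R/\delta$ such $j$.
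\end{enumerate}
Fewer than $n$ values are excluded in total. Causality and $\mathcal K(0)=0$ hold by construction.
\end{pf}

\section{Main Result}\label{s:main}
Assumptions \ref{a1} and \ref{a2} are in force unless stated otherwise. Define
\[
\gamma(t)=\|S(t)\|\quad\text{if }\omega>0,\qquad \gamma(t)=e^{\omega_0t}\quad\text{if }\omega\le0,
\]
where $\omega_0>0$ is arbitrary. In both cases $\gamma\ge1$, $\|S(t)\|\lesssim\gamma(t)$ and $\gamma(t+s)\le\gamma(t)\gamma(s)$.

\subsection{Performance of the adaptive controller}
\begin{lema}[Regular growth]\label{l:grow}
Under Assumption \ref{a1}, there is $\omega'>0$ such that $\gamma(t)\lesssim e^{-\omega's}\gamma(t+s)$ for all $t,s\ge0$. If $\omega>0$, then also $h\gamma(t)\lesssim\|S(t+h)-S(t)\|$ for all $t\ge0$ and $h>0$.
\end{lema}

The proof is in Appendix C.

\begin{lema}[The last detection is the true one]\label{l:id}
Let $\delta$ be admissible and let the data be of class $\nu$. If $t_w=\infty$, then $\Omega(t)=0$ for $t\ge\nu D+L$. Otherwise $t_w\le\nu D+T+5\delta$, every detection has $\ell\le D$, and there is a last detection. It has $\ell=D$ and occurs at a time $t_f<t_w+D+\tau_0+2\delta$.
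\end{lema}
\begin{pf}
Suppose $y=0$ on $(0,\nu D+L)$. Then $U=0$ on this interval, so $u=0$ on $(\nu D,\nu D+L+D)$. Lemma \ref{l:obs} gives $Z(\nu D+L)=0$. Continuing in steps of length $D$, we find that $y$ and $U$ vanish identically, so $t_w=\infty$. In the opposite case, $t_w\le\max\{t_0,\nu D+L+\delta\}\le\nu D+T+5\delta$.

Let $t_w<\infty$. On every bounded interval, the residual $\rho$ of the applied control agrees with that of some plan. By Proposition \ref{pr}, it shows the signature at $t_w$ only. For $\ell\ge D$, the window tested in $r$ starts at $t_w+\tau_0+\ell-4\delta\ge D+L$, so \eqref{par} applies. Thus $r$ shows the signature for $\ell=D$ and for no larger $\ell$.
\end{pf}

\begin{thme}\label{th:up}
Let $\delta$ be admissible. The controller \eqref{probe}--\eqref{law}, which does not depend on $D$, $\nu$ or $\lambda$, has the following properties for every $D>0$, every $\nu\in[0,1]$ and all data of class $\nu$.
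\begin{enumerate}
\item[(a)] Unless $y\equiv0$, we have $\hat D(t)=D$ for all $t\ge(1+\nu)D+T+\tau_0+7\delta$.
\item[(b)] $\Omega(t)=0$ for all $t\ge(2+\nu)D+2T+\tau_0+8\delta$.
\item[(c)] $\Omega(t)\lesssim\gamma(2D)^2\,\Omega(0)$ for all $t\ge0$.
\end{enumerate}
Consequently \eqref{est} holds for every $\lambda\ge0$, with
\begin{equation}\label{Mup}
M_\nu(D,\lambda)\lesssim\gamma(2D)^2e^{(2+\nu)\lambda D}.
\end{equation}
If $d_2d_3\ne0$, then $\tau_0=0$ and $\delta$ may be arbitrarily small.
\end{thme}
\begin{pf}
Part (a) follows from Lemma \ref{l:id}, as does part (b) when $t_w=\infty$.

Let $t_w<\infty$. The control does not reach the plant before $t_w+D$. Since every detection has $\ell\le D$, the output used in \eqref{Zhat} is $y^0$. For $\ell=D$ the window starts after time $D$, so $u=0$ on it and $Z_D=Z^0(t_w+D)$. The last plan therefore has $\zeta(t)=\xi^0(t+D)$. Now \eqref{cancel} and the bounds on $t_w$ and $t_f$ give (b).

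For (c), put $E=\Omega(0)^{1/2}$. We first show that
\begin{equation}\label{e1}
\|Z^0(t)\|\lesssim E\qquad(0\le t\le t_w).
\end{equation}
For $t\le t_0$ this follows from Lemma \ref{l:flat}. For $t_0<t\le t_w$, the output vanishes on $(0,t-\delta)$. Lemma \ref{l:obs} then bounds $Z^0(t-\delta)$, and Lemma \ref{l:flat} bounds $Z^0(t)$. This proves (c) when $t_w=\infty$. Otherwise it gives $\mu\lesssim E$, because either $t_w=t_0$ or $y=0$ before $t_w-\delta$.

For $t\ge t_w$, split $u^0$ over unit intervals to write
\[
Z^0(t)=S(t-t_w)Z^0(t_w)+\sum_{0\le k<t-t_w}S(k)e_k,\qquad\|e_k\|\lesssim E .
\]
By Lemma \ref{l:grow}, a sum of values of $\gamma$ at unit spacing is bounded by a constant times its last term. Hence
\begin{equation}\label{e2}
\|S(s)Z^0(t)\|\lesssim E\gamma(s+t-t_w),\qquad s\ge0,\ t\ge t_w .
\end{equation}

At every detection, true or false, Lemma \ref{l:obs} gives $\|Z_\ell-Z^0(t_w+\ell)\|\lesssim E$. With \eqref{e2} and $\ell\le D$, this yields $\|\zeta[t]\|\lesssim E\gamma(D+t-t_w)$ for $t\ge t_w$.

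On each grid interval, $\eta$ is a combination, with fixed smooth coefficients, of at most two trajectories $\zeta$ and one bump of amplitude at most $\mu$. False detections therefore do not accumulate, and
\begin{equation}\label{e3}
\|\eta[t]\|\lesssim E\gamma(D+t-t_w),\qquad t\ge t_w .
\end{equation}

The state vanishes once $t-t_w\ge2D+T+\tau_0+3\delta$. Thus \eqref{sup} and \eqref{e1}--\eqref{e3} give $\|Z(t)\|\lesssim E\gamma(2D)$ for all $t$.

Finally, $U$ is supported in $[t_w,t_f+T+\delta]$. Summing the squares of \eqref{e3} over this interval with Lemma \ref{l:grow} gives $\int_0^\infty U^2\lesssim E^2\gamma(2D)^2$. Since $\|u^0\|\le E$, part (c) follows. Parts (b) and (c) imply \eqref{Mup}.
\end{pf}

\subsection{Optimality}
We compare the closed loops for two delays $D$ and $D'=D+h$, $h>0$. They have the same controller, the same $Z(0)$ and the same $u^0$. Primes refer to $D'$. Data of class $\nu$ for $D$ are also of class $\nu$ for $D'$, with the same $\Omega(0)$.

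\begin{lema}[Indistinguishable delays]\label{l:two}
If $y^0=0$ on $(0,t_*)$, where $t_*\ge0$, then $U=U'=0$ on $(0,t_*)$ and
\begin{equation}\label{two}
\xi'(t+h)-\xi(t)=\xi^0(t+h)-\xi^0(t)\qquad\text{for }t\le t_*+2D .
\end{equation}
\end{lema}
\begin{pf}
In either loop, suppose the output vanishes on $(0,t)$ with $t\le t_*$. Then so does the control, and the output equals $y^0$ on $(0,t+D)$. By induction from $t=0$, both outputs equal $y^0$ on $(0,t_*+D)$. Causality gives $\eta=\eta'$ up to time $t_*+D$, and \eqref{two} follows from \eqref{sup}.
\end{pf}

\begin{lema}[Hidden data]\label{l:hid}
Let $d_2d_3\ne0$ and $t_c\ge0$. There are $Z(0)$ and $u^0$, with $u^0=0$ after $t_c$, such that:
\begin{enumerate}
\item[(i)] $y^0=0$ on $(0,t_c+T)$;
\item[(ii)] for $0<h<T$, the function $\xi^0(\cdot+h)-\xi^0$ vanishes identically on no subinterval of $(t_c,\infty)$ longer than $h$.
\end{enumerate}
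\end{lema}

The proof is in Appendix B.

\begin{thme}\label{th:low}
Consider any output-feedback controller and any $\nu\in[0,1]$.
\begin{enumerate}
\item[(a)] Let $d_2d_3\ne0$ and $0<\varepsilon\le T$. Any two delays with $\Theta_\nu(D)\le(2+\nu)D+2T-\varepsilon$ are at least $\varepsilon/3$ apart. Hence
\[
\Theta_\nu(D)\ge(2+\nu)D+2T\qquad\text{for all but countably many }D .
\]
Moreover, $\Theta_\nu(D)\ge(1+\nu)D+2T$ for every $D$.
\item[(b)] Let $\omega>0$ and $\lambda\ge0$. For all $D,h>0$,
\begin{equation}\label{Mlow}
\max\{M_\nu(D,\lambda),M_\nu(D+h,\lambda)\}\gtrsim h^2\|S(2D)\|^2e^{(2+\nu)\lambda D},
\end{equation}
with a constant that does not depend on the controller.
\end{enumerate}
\end{thme}
\begin{pf}
(a) Suppose that $D$ and $D'=D+h$ both satisfy the inequality, with $h<\varepsilon/3$. Take the data of Lemma \ref{l:hid} with $t_c=\nu D$. Then \eqref{two} holds with $t_*=\nu D+T$, that is, up to the time $\bar t=(2+\nu)D+T$.

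A state that vanishes from time $\Theta$ on has $\xi=0$ from time $\Theta-T$ on. Thus $\xi(t)=0$ for $t\ge\bar t-\varepsilon$, and $\xi'(t+h)=0$ for $t\ge\bar t+2h-\varepsilon$. By \eqref{two},
\[
\xi^0(t+h)=\xi^0(t)\qquad\text{on }(\bar t+2h-\varepsilon,\bar t).
\]
This interval lies in $(t_c,\infty)$ and is longer than $h$, which contradicts (ii). Taking $\varepsilon=T/k$, $k=1,2,\dots$, gives countability.

For the last claim, the same data give $U=0$ on $(0,\nu D+T)$. Hence $\xi=\xi^0$ up to time $(1+\nu)D+T$. By (ii), $\xi^0$ vanishes on no subinterval of $(t_c,\infty)$. Therefore $\Theta_\nu(D)-T\ge(1+\nu)D+T$.

(b) Let $\bar M$ be the left side of \eqref{Mlow}. Suppose first that $\nu D\le T+1$. Take $u^0=0$, $t_*=0$ and any $Z(0)$. By \eqref{two},
\[
Z'(2D+h)-Z(2D)=\big(S(2D+h)-S(2D)\big)Z(0).
\]
Applying \eqref{est} to both loops gives $\|S(2D+h)-S(2D)\|\le2\bar M^{1/2}e^{-\lambda D}$. Lemma \ref{l:grow} and $e^{\nu\lambda D}\lesssim1$ yield \eqref{Mlow}.

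Now suppose $\nu D>T+1$, and put $t_*=\nu D-T-1$. Given $Z_*\in\HH$, choose $\xi^0=0$ up to $t_*$ and $\xi^0[\nu D]=\Gamma^{-1}Z_*$, with Hermite interpolation on the remaining unit interval. Set $u^0=\Delta*\xi^0$ on $(0,\nu D)$. These data are of class $\nu$, with $\Omega(0)\lesssim\|Z_*\|^2$ and $y^0=0$ on $(0,t_*)$.

Put $t=t_*+2D$ and $s=2D-T-1>0$. Then \eqref{two} gives $Z'(t+h)-Z(t)=(S(s+h)-S(s))Z_*$. Hence
\[
h\gamma(2D)\lesssim h\gamma(s)\lesssim\|S(s+h)-S(s)\|\lesssim\bar M^{1/2}e^{-(2+\nu)\lambda D/2},
\]
which is \eqref{Mlow}.
\end{pf}

\begin{remark}[Meaning of the bounds]
By \eqref{Mlow}, the delays in a unit interval at which a controller improves on the right side of \eqref{Mup} by a factor $\varepsilon^2$ lie in an interval of length $\lesssim\varepsilon$. Exceptional delays cannot be excluded, because a controller may be tuned to one value of $D$. Part (a) is local in $D$, so prior bounds on the delay, however tight, do not shorten the settling time. Its last claim shows that Theorem \ref{th:nom} is optimal for a known delay.
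\end{remark}

\begin{remark}[Role of the coupling]
Part (a) can fail when $d_2d_3=0$. If $m=1$ and $A=q=d_2=d_3=0$, then $\hat\Delta$ is a multiple of $s$. For $\nu=0$, the function $\xi^0$ is then constant for $t\ge0$, so the output-feedback law in Theorem \ref{th:nom} does not use $D$.
\end{remark}

\subsection{State feedback}
Suppose now that $\nu=0$ and that the controller measures $Z(t)$ and $v(x,t)$ for $x\in[\theta,1]$. The case $\theta=0$ is that of \cite{WD}. The case $\theta=1$ amounts to measuring the plant alone, since $v(1,\cdot)=\Delta*\xi$.

\begin{thme}\label{th:state}
Let only Assumption \ref{a1} hold, and let $\theta\in[0,1]$ and $\delta>0$.
\begin{enumerate}
\item[(a)] One controller achieves, for all $D>0$ and $\lambda\ge0$,
\[
\Theta_0(D)\le(1+\theta)D+T+2\delta,\qquad
M_0(D,\lambda)\lesssim\gamma((1+\theta)D)^2e^{(1+\theta)\lambda D}.
\]
\item[(b)] Consider any causal controller with these measurements. If $d_2d_3\ne0$, then $\Theta_0(D)\ge(1+\theta)D+T$ for all but countably many $D$. If $\omega>0$, then
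\[
\max\{M_0(D,\lambda),M_0(D+h,\lambda)\}\gtrsim h^2\|S((1+\theta)D)\|^2e^{(1+\theta)\lambda D}.
\]
\item[(c)] For every $D$ and every controller, even one that knows $D$, we have $M_0(D,\lambda)\ge\|S(D)\|^2e^{\lambda D}$. If $d_2d_3\ne0$, then also $\Theta_0(D)\ge D+T$.
\end{enumerate}
\end{thme}
\begin{pf}
(a) If $Z(0)=0$, apply $U=0$. Otherwise start with $\eta=\|Z(0)\|\varphi$. Then $\min\supp U=0$, so the signal $v(x,\cdot)=U(\cdot-Dx)$ starts exactly at time $Dx$.

Let $t_f$ be the first multiple of $\delta$ before which the measured part of $v$ is not identically zero. Then $\theta D<t_f\le\theta D+\delta$. At time $t_f$, the starting time at some measured $x>0$ has been observed, and it reveals $D$. Since $Z(0)$ determines $\xi^0$, we may continue with
\[
\eta(t)=\|Z(0)\|\varphi(t)-\vartheta(t-t_f)\xi^0(t+D).
\]
The time bound follows from \eqref{cancel}. The control is supported in $[0,L]\cup[t_f,t_f+L]$. Lemmas \ref{l:flat} and \ref{l:grow} then give $\Omega(t)\lesssim\gamma(t_f+D)^2\Omega(0)$, and the bound on $M_0$ follows.

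(b) For the delays $D$ and $D+h$, the measurements agree on $(0,\theta D)$. Hence \eqref{two} holds for $t\le(1+\theta)D$. The overshoot bound follows as in the first case of Theorem \ref{th:low}(b).

If $d_2d_3\ne0$, then $\hat\Delta$ has a root $s_0\ne0$ (Appendix B), and $\xi^0(t)=\operatorname{Re}e^{s_0t}$ is an unforced trajectory. For small $h>0$, the function $\xi^0(\cdot+h)-\xi^0$ is analytic and not identically zero. The argument of Theorem \ref{th:low}(a) now applies with $\bar t=(1+\theta)D$.

(c) Whatever the control, $\xi=\xi^0$ up to time $D$. In particular $Z(D)=S(D)Z(0)$, which gives the first claim. The trajectory $\operatorname{Re}e^{s_0t}$ gives the second.
\end{pf}

\section{Example}\label{s:ex}
The deep-sea construction vessel of \cite{WD} has $m=1$, $B\ne0$, $C=2$ and $d_2=d_3\ne0$, so the results on settling time apply. Its cable has length $1500$\,m, density $7.5$\,kg/m and static tension about $1.95\times10^6$\,N. Hence $T\approx5.88$\,s.

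For the delay $D=1$\,s used there, the four formulas for an unknown delay in Table \ref{tab} give $6.88$, $7.88$, $13.76$ and $14.76$ seconds. These values are evaluations of the theorems; no simulation is claimed.

\section{Conclusion and Future Work}
With one boundary sensor and nonzero in-domain couplings, an unknown input delay adds exactly $D$ to the optimal settling time, whatever the initial content of the delay line. For exponentially unstable plants, the optimal overshoot is the open-loop growth over a time $2D$. One controller attains the order of this overshoot and comes arbitrarily close to the optimal time.

Three questions are not settled here. The overshoot is determined only up to a constant factor, and only for $\omega>0$. The exact minimal time for $d_2d_3=0$ is not determined. Finally, the identifier uses exact equality tests, as does that of \cite{WD}, and no robustness to noise or model error is proved.

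\section{Appendix}
\subsection{Proof of Lemma \ref{l:flat}}
Equations \eqref{p2} read $\partial_x(z,w)^\top=\Lambda(\partial_t)(z,w)^\top$. Expand $e^{x\Lambda(s)}$, $|x|\le1$, in the Dyson series with respect to the off-diagonal part of $\Lambda$. This shows that it is the two-sided Laplace transform of a matrix measure
\[
G_x=\operatorname{diag}\big(e^{\tau_1d_1x}\boldsymbol\delta_{\tau_1x},\ e^{-\tau_2d_4x}\boldsymbol\delta_{-\tau_2x}\big)+g(x,t)\,dt,
\]
where $g$ is bounded and vanishes unless $t$ lies between $-\tau_2x$ and $\tau_1x$. Indeed, the $k$th term is an integral over a $k$-simplex of point masses in this interval. Their location is affine in the simplex variables, with slopes $\pm T$, so the term has a density bounded by $c^k/(k-1)!$.

Given $\xi$, put $\tilde\xi=\xi(\cdot-\tau_2)$ and
\[
X=b(\partial)\tilde\xi,\qquad (z,w)^\top(x,\cdot)=G_x*\big(\psi(\partial)\tilde\xi,\ \chi(\partial)\tilde\xi\big)^\top .
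\]
Since $(sI-A)b=\chi B$, this solves \eqref{p1}--\eqref{p3} with $u=\Delta*\xi$ and $y=N*\xi$. This is immediate for smooth $\xi$ and follows by density in general. The state $Z(t)$ depends only on $\xi[t]$, which defines the bounded map $\Gamma$.

By controllability, the coefficient vectors of $b$ form a basis of $\R^m$. Thus $X(0)$ corresponds bijectively to $(\tilde\xi^{(j)}(0))_{j<m}$. Given $X(0)$, the formulas for $z(x,0)$ and $w(x,0)$ form a Volterra system of the second kind for $\tilde\xi^{(m)}(-\tau_1x)$ and $\tilde\xi^{(m)}(\tau_2x)$. Its leading coefficients $-pe^{\tau_1d_1x}$ and $e^{-\tau_2d_4x}$ do not vanish. Hence $\Gamma$ is an isomorphism.

The input and output have the form
\begin{equation}\label{neutral}
u(t)=k_0\xi^{(m)}(t)+k_1\xi^{(m)}(t-T)+(\mathcal L_1\xi)(t),\qquad
y(t)=k_2\xi^{(m)}(t-T)+(\mathcal L_2\xi)(t),
\end{equation}
where $k_0=e^{-\tau_2d_4}/c_0\ne0$ and $k_2=-pe^{\tau_1d_1}\ne0$. Each $\mathcal L_i\xi$ is a linear combination of the values $\xi^{(j)}(t)$ and $\xi^{(j)}(t-T)$ for $j<m$, and of convolutions of $\xi^{(j)}$, $j\le m$, with bounded kernels on $[0,T]$.

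On successive intervals of length $T$, the first equation is a Volterra equation of the second kind for $\xi^{(m)}$. It determines $\xi$ boundedly from $(\xi[0],u)$. By uniqueness for \eqref{p1}--\eqref{p3}, every solution arises in this way.

Finally, $\hat\Delta(s)\sim k_0s^m$ as $s\to+\infty$, and $e^{Ts}\hat N(s)\sim k_2s^m$ as $s\to-\infty$. Thus $\min\supp\Delta=0$ and $N\ne0$. \hfill$\square$

\subsection{Consequences of the in-domain coupling}
Assume $d_2d_3\ne0$. Put
\[
a=\frac{Ts-\tau_1d_1-\tau_2d_4}{2},\qquad
\Lambda_0=\begin{pmatrix}-a&\tau_1d_2\\-\tau_2d_3&a\end{pmatrix},\qquad
\kappa=\sqrt{a^2-\tau_1\tau_2d_2d_3}.
\]
For large $|s|$ we take the branch with $\kappa-a\to0$. Then
\[
\Lambda-\tau_2sI=\Lambda_0-(a+\tau_2d_4)I,\qquad
e^{\Lambda_0}=e^{\kappa}\Pi_++e^{-\kappa}\Pi_-,\qquad
\Pi_\pm=\tfrac12(I\pm\Lambda_0/\kappa).
\]
Let $\mathbb F$ be the field of rational functions of $s$ and $\kappa$. The function $\kappa$ has two distinct branch points. Continuation around one of them induces an involution $f\mapsto f^\dagger$ of $\mathbb F$, with $\kappa^\dagger=-\kappa$. Define
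\[
(\alpha_\pm,\beta_\pm)=(-q,1)\Pi_\pm,\qquad
\Delta_\pm=\alpha_\pm\psi+\beta_\pm\chi,\qquad
N_\pm=(1,0)\Pi_\pm(\psi,\chi)^\top .
\]
Up to nonzero constant factors,
\begin{equation}\label{split}
\hat\Delta=e^{-a}(\Delta_+e^{\kappa}+\Delta_-e^{-\kappa}),\qquad
\hat N=e^{-a}(N_+e^{\kappa}+N_-e^{-\kappa}).
\end{equation}

The involution exchanges the signs $+$ and $-$. If one member of a pair were zero, both would be. Hence $\Delta_\pm$, $N_\pm$ and the rows $(\alpha_\pm,\beta_\pm)$ are all nonzero. The two rows are left eigenvectors of $\Lambda_0$ for different eigenvalues, so they are independent. Since $\Pi_+\to\operatorname{diag}(0,1)$ at infinity, $\Delta_+\sim s^m$ and $\Delta_-=O(s^m)$.

By \eqref{split}, $\hat\Delta$ grows exponentially as $s\to-\infty$, while it grows polynomially as $s\to+\infty$. It is therefore not of the form $c\,s^ke^{c's}$. Being entire of exponential type, it has a nonzero root by Hadamard's theorem.

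We use the following inversion rule, obtained from the Laurent expansion at infinity. If $f$ is meromorphic at infinity, then $f(s)e^{-kTs}$ is the transform of a distribution that vanishes for $t<kT$ and equals $\frac1{2\pi i}\oint f(s)e^{s(t-kT)}ds$ for $t>kT$. Contours are large circles. The rule applies to the terms below because $2\kappa-Ts$ is analytic at infinity.

\begin{lema}\label{l:sym}
Let $F=\sum_jf_je^{2j\kappa}$ be a finite sum with $j\in\mathbb Z$ and $f_j\in\mathbb F$, and let $Q\not\equiv0$ be entire. If $\oint Q(s)F(s)e^{st}ds=0$ for all $t$ in an interval, then $f_{-j}=f_j^\dagger$ for all $j$.
\end{lema}
\begin{pf}
The integral is entire in $t$, so all the moments $\oint s^kQF\,ds$, $k\ge0$, vanish. The Laurent series of $QF$ outside the circle therefore has no negative powers, and $QF$ extends to an entire function.

It follows that $F$ is unchanged by continuation around one branch point. This means $\sum_j(f_{-j}-f_j^\dagger)e^{-2j\kappa}=0$. As $s\to+\infty$, the nonzero terms of this sum have distinct exponential orders. Hence every coefficient is zero.
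\end{pf}

{\it Proof of Lemma \ref{l:gap}.}
An interval that meets $(0,T_R)$ and is not contained in $[0,T_R]$ has $0$ or $T_R$ in its interior. Both points belong to $\supp R$. It therefore suffices to treat intervals of length $3\delta$ inside $[0,T_R]$. If $\delta>2T$ there are none, for any plant.

Let $d_2d_3\ne0$ and $\delta<T/2$. Up to a constant factor,
\[
\hat\Delta\hat N=e^{-2a}\big(\Delta_+N_+e^{2\kappa}+(\Delta_+N_-+\Delta_-N_+)+\Delta_-N_-e^{-2\kappa}\big).
\]
The three terms start at the times $0$, $T$ and $2T$. By the inversion rule, $\varphi*\varphi*\Delta*N$ is given on $(2\delta,T)$ and on $(T+2\delta,2T)$ by integrals as in Lemma \ref{l:sym}. In them $Q=e^{-2a}\hat\varphi^2$, and $F$ consists of the first term, or of the first two terms, in the bracket.

In both cases $f_1\ne0=f_{-1}$. Hence $\varphi*\varphi*\Delta*N$ vanishes on no subinterval of these two intervals. In particular $\tau_0\le2\delta$ for all small $\delta$, so $\tau_0=0$. Every interval of length $3\delta$ in $[0,2T+2\delta]$ contains such a subinterval. \hfill$\square$

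{\it Proof of Lemma \ref{l:hid}.}
Fix $X_*\ne0$ and prescribe $Z(t^\circ)=(X_*,0,0)$ at $t^\circ=t_c+\tau_2$.

For $t<t^\circ$, solve the ODE and the PDE backward in time with the boundary conditions $z(1,t)=0$ and $w(0,t)=(CX(t)-z(0,t))/p$. After time reversal this is a well-posed system of the same type, with the roles of $z$ and $w$ exchanged. By finite propagation speed, $w(1,t)=0$ on $(t_c,t^\circ)$. Take the resulting $Z(0)$, and put $u^0=w(1,\cdot)/c_0$ on $(0,t_c)$.

For $t>t^\circ$ the input is zero, and the disturbance created at $x=0$ reaches $x=1$ no earlier than $t^\circ+\tau_1=t_c+T$. This proves (i).

For (ii), put $f(t)=w(0,t^\circ+t)=\chi(\partial)\xi^0(t_c+t)$ for $t>0$. Let $P(s)=C\operatorname{adj}(sI-A)X_*$, which is nonzero by Assumption \ref{a2}. The transform of $z(0,t^\circ+\cdot)$ is $(P+\psi\hat f)/\chi$. The boundary condition at $x=1$ then gives, for large $\operatorname{Re}s$,
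\[
\hat f=-P\,\frac{\alpha_++\alpha_-e^{-2\kappa}}{\Delta_++\Delta_-e^{-2\kappa}}=\sum_{j\ge0}g_je^{-2j\kappa},\qquad
g_0=-\frac{P\alpha_+}{\Delta_+},\qquad
g_j=-\frac{PW}{\Delta_+^2}\Big(-\frac{\Delta_-}{\Delta_+}\Big)^{j-1}\quad(j\ge1).
\]
Here $W=\alpha_-\Delta_+-\alpha_+\Delta_-=\chi(\alpha_-\beta_+-\alpha_+\beta_-)\ne0$. Thus $g_j\ne0$ for $j\ge1$, and $g_0^\dagger-g_0=-PW/(\Delta_+\Delta_-)\ne0$. Every partial sum $F_k=\sum_{j\le k}g_je^{-2j\kappa}$ therefore violates the conclusion of Lemma \ref{l:sym}.

In a right half-plane, $\hat f-F_k$ is analytic and bounded by a polynomial in $|s|$ times $e^{-(k+1)T\operatorname{Re}s}$. It is thus the transform of a distribution supported in $[(k+1)T,\infty)$. Consequently
\[
f(t)=\frac1{2\pi i}\oint F_k(s)e^{st}ds\qquad\text{on }(kT,(k+1)T).
\]

Suppose that $\xi^0(\cdot+h)=\xi^0$ on a subinterval of $(t_c,\infty)$ longer than $h$, where $0<h<T$. Then $f(t+h)=f(t)$ on an interval of the same length. It contains a subinterval on which $t$ and $t+h$ lie in the same piece $(kT,(k+1)T)$. Lemma \ref{l:sym} with $Q=e^{hs}-1$ gives a contradiction. \hfill$\square$

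\subsection{Proof of Lemma \ref{l:grow}}
Only the case $\omega>0$ needs proof. The operator $\mathcal L_1:H^m(-T,T)\to L^2(0,T)$ in \eqref{neutral} is compact. For $u=0$, the function $\xi^{(m)}[T]+(k_1/k_0)\xi^{(m)}[0]$ therefore depends compactly on $\xi[0]$. An element of $H^m(-T,0)$ is determined by its $m$th derivative and $m$ numbers, so $S(T)+(k_1/k_0)I$ is compact. In particular, $S(T)$ has countable spectrum.

The spectral radius of $S(t)$ is $e^{\omega t}$ \cite[Proposition IV.2.2]{EN}. Choose $\omega'\in(0,\omega)$ such that the circle of radius $e^{\omega'T}$ misses the spectrum of $S(T)$. Let $\mathcal P$ be the Riesz projection for the part of the spectrum outside this circle. It commutes with $S$, and $S$ extends to a group on its range. For $t\ge0$,
\[
\|S(-t)\mathcal P\|\lesssim e^{-\omega't},\qquad
\|S(t)(I-\mathcal P)\|\lesssim e^{\omega't},\qquad
\|S(t)\mathcal P\|\ge e^{\omega t}.
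\]
Hence $\|S(t)\|\lesssim\|S(t)\mathcal P\|$. The two claims now follow from the identities
\[
S(t)\mathcal P=S(-s)\mathcal P\,S(t+s),\qquad
S(t)\mathcal P=\sum_{k\ge1}S(-kh)\mathcal P\,\big(S(t+h)-S(t)\big),
\]
together with $\sum_{k\ge1}e^{-\omega'kh}\le1/(\omega'h)$. \hfill$\square$

\end{document}
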